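\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\oU}{\overline{\cU}}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\tY}{\widetilde Y}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{prop}{Proposition}
\numberwithin{prop}{section}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{exam}[prop]{Example}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\title[Lines on cubic threefolds containing a plane]{Lines on cubic threefolds containing a plane and the Picard scheme of a ruled surface}
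\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Brooke's description of the Fano scheme of lines on a cubic threefold containing a plane, over a field of characteristic not $2$. The Jacobian torsor in that description is found as a component of the Picard scheme of a ruled surface, so no group law has to be constructed. We also remove two hypotheses and correct the criterion for the associated curve of genus $2$ to be smooth.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

The lines on a smooth cubic threefold form a smooth surface, which is central to Clemens and Griffiths' study of the intermediate Jacobian \cite{clemens}. When the cubic $Y$ contains a plane $P$, its Fano scheme of lines $F(Y)$ breaks into pieces governed by a curve of genus $2$. Hadan studied these pieces over $\bC$ \cite[Sect.~3.3]{hadan}. Brooke showed that over a nonclosed field one of them is birational to a torsor under the Jacobian of the curve, and applied this to rationality and to Lagrangian fibrations \cite{brooke}. We give a short proof of his structure theorem, in the following form.

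\begin{theo}\label{theo:main}
Let $Y\subset\bP^4$ be a cubic threefold with isolated singularities over a field $k$ of characteristic not $2$, containing a plane $P$ and no other plane over $\bar k$. Then $F(Y)$ is reduced and has three irreducible components, all geometrically integral:
\begin{enumerate}
\item the dual plane $P^*$,
\item a ruled surface $\cF$ over a geometrically integral curve $C$ of arithmetic genus $2$, and
\item a singular surface $\oU$, which is birational over $\bar k$ to $\Hilb^2C$.
\end{enumerate}
Over $k$, the surface $\oU$ is birational to a $\Pic^0_C$-torsor $T$ with
\[
2[T]=[\Pic^1_C]\quad\text{in }H^1(k,\Pic^0_C).
\]
The curve $C$ is smooth if and only if $Y\setminus P$ is smooth and the quadratic term of the equation of $Y$ has rank at least $3$ at every singular point on $P$.
\end{theo}

Here a ruled surface is a smooth conic bundle over a curve, and $\Pic^0_C$ is the generalized Jacobian if $C$ is singular.

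In \cite[Thm.~1.1]{brooke}, irreducibility is asserted when $Y\setminus P$ has fewer than three nodes, and the torsor when $Y\setminus P$ is smooth. We need neither hypothesis. That theorem also says that $C$ is smooth whenever $Y\setminus P$ is. This clause holds if the singular points on $P$ are nodes, but it is false as stated (Example~\ref{exam:counter}), and the last sentence of Theorem~\ref{theo:main} is the exact replacement. Every other assertion of Brooke's theorem is contained in Theorem~\ref{theo:main}.

Brooke obtains $T$ by blowing $\oU$ up and down. He then extends a family of rational involutions to $T$ and uses the $27$ lines on cubic surfaces to build a group law on a variety with four components, following Wang \cite{wang}. Alternatively, $Y$ is a projection of an intersection of two quadrics in $\bP^5$. When that intersection is smooth, one can quote \cite{wang} or \cite[Thm.~4.5]{benoistwitt}, but the work then lies in Wang's group law or in the representability of codimension $2$ cycles.

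Our proof uses none of this. For a general line $L\subset Y$, the lines of $\cF$ meeting $L$ form a section $\sigma_L$ of $\cF\to C$. We let $T$ be the component of $\Pic_\cF$ containing the class of $\sigma_L$. It is a torsor because it is a coset, and the relation $2[T]=[\Pic^1_C]$ is the formula for the canonical class of a ruled surface. The map $L\mapsto[\sigma_L]$ is birational because $\sigma_L$ does not move in its linear system. This in turn says that a curve cut out in $\bP^1\times\bP^2$ by forms of bidegrees $(2,1)$ and $(1,2)$ lies on only one surface of bidegree $(2,1)$.

The closest precedent for this method is \cite[Sect.~3]{hassetttschinkel}. There Hassett and Tschinkel map sections of a quadric surface fibration to $\Pic_C$, after choosing a vector bundle with projectivization $\cF$ over an algebraically closed or finite field. Working in $\Pic_\cF$ avoids that choice. Our $T$ can be viewed as a twisted Picard variety in the sense of \cite{huybrechtsmattei}; compare the twisted sheaves of \cite{macri} for cubic fourfolds. The sections $\sigma_L$ and their intersection number $3$ appear in \cite[Lemma~2.4]{brooke}. Our model of $C$ comes from the classical birational map $Y\dashrightarrow L\times P$. The linkage argument showing that $\oU$ is singular is Brooke's \cite[Rem.~2.6]{brooke}, with one degenerate case added.

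Section~\ref{sect:lines} proves all of Theorem~\ref{theo:main} except the smoothness criterion, which is treated in Section~\ref{sect:smooth}.

\section{Lines on the cubic and sections of the ruled surface}\label{sect:lines}

Let $Y$ and $P$ be as in Theorem~\ref{theo:main}. Take coordinates $x=(x_0,x_1)$ and $y=(y_0,y_1,y_2)$ with $P=\{x=0\}$, so that $Y$ is defined by a form $f=x_0q_0+x_1q_1$. The singular points of $Y$ on $P$ form the finite scheme
\[
Z=\{x_0=x_1=q_0=q_1=0\}.
\]
Let $\cU\subset F(Y)$ be the open set of lines disjoint from $P$, let $\oU$ be its closure, and let $\cV\subset\cU$ be the open set of lines that also avoid $\Sing Y$.

\begin{lemm}\label{lemm:basic}
The scheme $F(Y)$ is a geometrically reduced local complete intersection of pure dimension $2$. The open set $\cV$ is smooth, nonempty, and dense in $\oU$.
\end{lemm}
\begin{proof}
Work over $\bar k$. A general hyperplane section $S$ of $Y$ is a smooth cubic surface. It contains a line skew to the line $S\cap P$, so $\cV\neq\emptyset$. Also $Y$ is not a cone, since a cone over $S$ contains $27$ planes. Hence the lines meeting the finite set $\Sing Y$ form a family of dimension at most $1$.

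For any other line, the normal bundle in $Y$ is a subbundle of $\cO(1)^3$ of rank $2$ and degree $0$. It has $h^0=2$ and $h^1=0$, so $F(Y)$ is smooth of dimension $2$ at that line. Finally, $F(Y)$ is the zero scheme of a section of a rank $4$ bundle on $\Gr(2,5)$, so its components have dimension at least $2$. It is therefore a generically smooth local complete intersection surface, and the claims follow.
\end{proof}

\subsection{The ruled surface}\label{sect:ruled}

The quadric surfaces residual to $P$ in hyperplane sections of $Y$ are the fibers over $(s:t)\in\bP^1$ of
\[
\tY=\{sx_1-tx_0=sq_0+tq_1=0\}\subset\bP^1\times\bP^4.
\]
Let $\cF\subset\bP^1\times F(Y)$ be the scheme of lines in these fibers. The equations are linear in $(s,t)$, and $Z$ contains no line, so each geometric fiber of $\cF\to F(Y)$ is empty or a reduced point. Thus $\cF$ is a closed subscheme of $F(Y)$. Let
\[
\cF\overset{p}{\longrightarrow}C\longrightarrow\bP^1
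\]
be the Stein factorization. Its formation commutes with extension of $k$.

For the rest of this subsection we work over $\bar k$ and fix any $[L]\in\cV$. Choose the coordinates $y$ so that $L=\{y=0\}$. Then $f=a+b$, where $a$ and $b$ have bidegrees $(1,2)$ and $(2,1)$ in $(x,y)$. Use $x$ as coordinates on $\bP^1$, and write the points of the corresponding hyperplane as $(\lambda x,y)$. The fiber of $\tY$ over $x$ becomes
\[
Q_x=\{a(x,y)+\lambda b(x,y)=0\},
\]
and $L\cap Q_x$ is the point $y=0$. Let $\sigma_L\subset\cF$ be the closed subscheme of pairs $(x,\ell)$ such that this point lies on $\ell$.

The form $a$ is nonzero and irreducible, since a factor involving only $y$ would vanish on a curve in $Z$. For every $x\in\bP^1$, the linear form $b(x,\cdot)$ is nonzero because $Y$ is smooth along $L$. It does not divide $a(x,\cdot)$, because $Q_x$ would then contain a plane meeting $L$. So the complete intersection
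\[
\Gamma=\{a=b=0\}\subset\bP^1\times P
\]
is a flat double cover of $\bP^1$. On $\Gamma$, the bundles $\cO(1,0)$ and $\cO(0,1)$ have degrees $2$ and $5$. Adjunction gives $\omega_\Gamma=\cO(1,0)$, so $\Gamma$ has arithmetic genus $2$.

Let $M=\ker(\cO_\Gamma^3\to\cO_\Gamma(0,1))$ be the bundle whose fiber at $(x,y)$ consists of the linear forms on $P$ vanishing at $y$. It has rank $2$ and degree $-5$, and $b$ is a nowhere vanishing section of $M(2,0)$. We write $\bP(M)$ for the bundle of one-dimensional subspaces of $M$.

\begin{lemm}\label{lemm:model}
There is an isomorphism $\bP(M)\simeq\cF$ over $\bP^1$, under which $\sigma_L$ is the section defined by $b$. In particular, $C\simeq\Gamma$ and $p$ is the projection of $\bP(M)$.
\end{lemm}
\begin{proof}
For $(x,y)\in\Gamma$, the quadric $Q_x$ contains the line joining $L\cap Q_x$ to $y$. A nonzero element of the fiber of $M$ defines a plane containing this line, and the plane meets $Q_x$ in a residual line. This gives a morphism $\bP(M)\to\cF$. We check locally on $\bP^1$ that it is an isomorphism.

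Put $u_0=b(x,\cdot)$ and diagonalize $a$ modulo $u_0$. This gives coordinates $u_0,u_2,u_3$ on $P$ with $a=e(u_2^2-\delta u_3^2)+u_0h$, where $e$ is a unit, $\delta$ is a function on the base, and $h$ is linear in $y$. With $u_1=-(\lambda+h)/e$, the quadric is
\begin{equation}\label{eq:normal}
u_0u_1=u_2^2-\delta u_3^2.
\end{equation}
The curve $\Gamma$ is $w^2=\delta$, where $w=u_2/u_3$. The bundle $M$ has basis $u_0$, $u_2-wu_3$, and our morphism sends $(w,(\alpha:\beta))$ to the line
\begin{equation}\label{eq:line}
\beta(u_2-wu_3)=\alpha u_0,\qquad \alpha(u_2+wu_3)=\beta u_1.
\end{equation}

Conversely, take a family of lines on \eqref{eq:normal}, over any base. The section of \eqref{eq:normal} by $u_3=0$ is a smooth conic, so the family meets it in a single section $(\beta^2:\alpha^2:\alpha\beta:0)$. Where $\beta=1$, the family has the form
\[
u_2=\alpha u_0+wu_3,\qquad u_1=\alpha^2u_0+\gamma u_3
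\]
for unique functions $w$ and $\gamma$. It lies on \eqref{eq:normal} exactly when $w^2=\delta$ and $\gamma=2\alpha w$, and it is then \eqref{eq:line}. The chart $\alpha=1$ is symmetric, so we have an inverse.

Finally, $L\cap Q_x=(0:1:0:0)$ satisfies \eqref{eq:line} exactly when $\beta=0$. This is the section defined by $u_0=b$.
\end{proof}

\begin{lemm}\label{lemm:integral}
The curve $C$ is integral.
\end{lemm}
\begin{proof}
Otherwise the cycle of $\Gamma$ is a sum of two sections of $\bP^1\times P\to\bP^1$, possibly equal. On one of them, $\cO(0,1)$ has degree $d\le2$. There $M$ splits as $\cO(-e_1)\oplus\cO(-e_2)$ with $e_i\ge0$ and $e_1+e_2=d$. So this section is the complete intersection of two forms $m_i$ of bidegrees $(e_i,1)$.

The line bundles $\cO(1-d,0)$ and $\cO(2-d,-1)$ on $\bP^1\times P$ have vanishing $H^1$. The Koszul complex of $m_1,m_2$ therefore gives
\[
a=m_1a_1+m_2a_2,\qquad b=m_1b_1+m_2b_2,
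\]
with $a_i$ of bidegree $(1-e_i,1)$ and $b_i$ of bidegree $(2-e_i,0)$. Since $a$ is irreducible, both $a_i$ are nonzero, and so $e_i\le1$. Hence each summand of
\[
f=m_1(a_1+b_1)+m_2(a_2+b_2)
\]
has a linear factor involving $y$: namely $m_i$ if $e_i=0$, and $a_i+b_i$ if $e_i=1$. These two linear forms vanish on a plane in $Y$ other than $P$, a contradiction.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemm}\label{lemm:key}
The section $\sigma_L$ has the following properties:
\begin{enumerate}
\item[(i)] $\cO(2\sigma_L)\otimes\omega_{\cF/C}$ is the pullback of a line bundle of degree $3$ on $C$;
\item[(ii)] $h^0(\cF,\cO(\sigma_L))=1$.
\end{enumerate}
\end{lemm}
\begin{proof}
The bundle $E=M(2,0)$ has degree $-5+8=3$. By Lemma~\ref{lemm:model}, $\cF=\bP(E)$ and $\sigma_L$ corresponds to the subbundle $b\colon\cO_C\to E$. Therefore
\[
\cO(\sigma_L)=\cO_{\bP(E)}(1)\otimes p^*\det E,\qquad
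\omega_{\cF/C}=\cO_{\bP(E)}(-2)\otimes p^*(\det E)^{-1}.
\]
This proves (i) and shows that $p_*\cO(\sigma_L)=E^\vee\otimes\det E=E$.

By Riemann--Roch, $\cO_\Gamma(2,0)=\omega_\Gamma^2$ has $h^0=3$, so its sections are the quadratic forms in $x$. Thus a section of $E\subset\cO_\Gamma(2,0)^3$ is a form $m$ of bidegree $(2,1)$ vanishing on $\Gamma$. For each $x$, the fiber of $\Gamma$ is a subscheme of length $2$ of the line $b(x,\cdot)=0$, so $m(x,\cdot)$ is a multiple of $b(x,\cdot)$. The ratio is a regular function on $\bP^1$, hence constant. This proves (ii).
\end{proof}

\subsection{The torsor}\label{sect:torsor}

We return to the field $k$. Since $C$ and $\cF$ are projective and geometrically integral, their Picard schemes exist. The group $\Pic^0_C$ is smooth and connected of dimension $2$, and the components of $\Pic_C$ are indexed by degree \cite[Sects.~8.2, 8.4, 9.2]{blr}. Over $\bar k$, the surface $\cF$ is a projective bundle, so $\Pic_\cF\simeq\Pic_C\times\bZ$ there. Hence $p^*$ identifies $\Pic_C$, over $k$, with an open and closed subgroup of $\Pic_\cF$. We write these groups additively.

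\begin{defi}
Let $T$ be the open and closed $k$-subscheme
\[
T=\{\xi\in\Pic_\cF\;|\;2\xi+\omega_{\cF/C}\in\Pic^3_C\}.
\]
\end{defi}

\begin{prop}\label{prop:torsor}
The scheme $T$ is a $\Pic^0_C$-torsor, and $2[T]=[\Pic^1_C]$.
\end{prop}
\begin{proof}
By Lemmas~\ref{lemm:basic} and~\ref{lemm:key}(i), $T$ is nonempty. The geometric component group $\bZ^2$ of $\Pic_\cF$ has no torsion, so $T$ is geometrically a single coset of $\Pic^0_C$. The morphism
\[
T\times T\to\Pic^1_C,\qquad(\xi,\xi')\mapsto\xi+\xi'+\omega_{\cF/C}-\omega_C
\]
is defined over $k$ and is equivariant for translation in each variable. It therefore identifies the contracted product of $T$ with itself with $\Pic^1_C$.
\end{proof}

\begin{prop}\label{prop:open}
The rule $[L]\mapsto[\cO(\sigma_L)]$ defines an open immersion $\cV\to T$ over $k$.
\end{prop}
\begin{proof}
The incidence condition defining $\sigma_L$ gives a closed subscheme $\Sigma\subset\cF\times\cV$ over $k$. By Lemma~\ref{lemm:model}, every geometric fiber of the proper map $\Sigma\to C\times\cV$ is a reduced point. As $C\times\cV$ is reduced, this map is an isomorphism. So $\Sigma$ is a section of a smooth family of curves, hence a Cartier divisor, and it is flat over $\cV$. It defines a morphism $\cV\to\Pic_\cF$, which lands in $T$ by Lemma~\ref{lemm:key}(i).

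Both $\cV$ and $T$ are smooth surfaces, so it suffices to show that this morphism is injective on $\bar k$-points and on tangent vectors. Let $R$ be $\bar k$ or $\bar k[\epsilon]/(\epsilon^2)$, and suppose $[L']\in\cV(R)$ has the same image as $[L]\in\cV(\bar k)$. Then $\cO(\sigma_{L'})\simeq\cO(\sigma_L)_R$. By Lemma~\ref{lemm:key}(ii), the sections of this bundle form a free $R$-module of rank $1$, so $\sigma_{L'}=(\sigma_L)_R$.

Since $C$ is reduced, the function $\delta$ in \eqref{eq:normal} is nonzero, and the general $Q_x$ is smooth. Over such an $x$, the section $\sigma_L$ consists of two distinct lines meeting at $L\cap Q_x$. Hence $L'\cap Q_x=(L\cap Q_x)_R$. Taking two values of $x$ gives $L'=L_R$.
\end{proof}

In particular, $\oU$ is geometrically integral and birational to $T$ over $k$.

\subsection{The three components}

\begin{prop}\label{prop:components}
The irreducible components of $F(Y)$ are $P^*$, $\cF$, and $\oU$. Over $\bar k$, the surface $\oU$ is birational to $\Hilb^2C$.
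\end{prop}
\begin{proof}
Work over $\bar k$. A line of $Y$ meeting $P$ in exactly one point spans a hyperplane with $P$ and lies in the residual quadric. So $F(Y)=P^*\cup\cF\cup\oU$. These are integral surfaces, and they are distinct because their general lines meet $P$ in a line, a point, and the empty set.

The curve $C\simeq\Gamma$ lies on the smooth surface $B=\{b=0\}\subset\bP^1\times P$. Thus $\Hilb^2C$ is the zero scheme of a section of a rank $2$ bundle on the smooth fourfold $\Hilb^2B$, and its components have dimension at least $2$. The subschemes meeting $\Sing C$ form a family of dimension at most $1$, so $\Sym^2(C\setminus\Sing C)$ is dense in $\Hilb^2C$. By Riemann--Roch, every line bundle of degree $2$ other than $\omega_C$ has $h^0=1$. So the Abel map from this dense open set to $\Pic^2_C\simeq T$ is birational, and Proposition~\ref{prop:open} finishes the proof.
\end{proof}

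\begin{prop}\label{prop:singular}
The surface $\oU$ is not Cohen--Macaulay, and so it is singular.
\end{prop}
\begin{proof}
Work over $\bar k$. The scheme $D=\cF\cap P^*$ parametrizes lines in the members of the pencil of conics $a(x,\cdot)=0$. It is nonempty, since the pencil has a singular member. We claim that $D$ has depth $0$ at some closed point.

If only finitely many members are singular, then $D$ is finite and the claim holds. Otherwise the general member has rank $2$. Its vertex lies in $Z$, as one sees by differentiating the identically zero determinant of the pencil. As $Z$ is finite, two members share a vertex. The pencil is then a pencil of binary quadratic forms without common zero, and we may take $a=x_0y_1^2+x_1y_2^2$. On the chart of lines $y_1=\alpha y_2+\beta y_0$, the scheme $D$ is $\alpha\beta=\beta^2=0$. This has an embedded point at the origin, proving the claim.

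At a point where $D$ has depth $0$, the sequence
\[
0\longrightarrow\cO_{\cF\cup P^*}\longrightarrow\cO_\cF\oplus\cO_{P^*}\longrightarrow\cO_D\longrightarrow0
\]
shows that the surface $\cF\cup P^*$ has depth $1$, so it is not Cohen--Macaulay. Now we use linkage \cite[Thm.~21.23]{eisenbud}: if a union of components of a reduced Gorenstein scheme is Cohen--Macaulay, then so is the union of the other components. By Lemma~\ref{lemm:basic} this applies to $F(Y)$, so $\oU$ is not Cohen--Macaulay.
\end{proof}

\section{Smoothness of the curve}\label{sect:smooth}

\begin{prop}\label{prop:smooth}
The curve $C$ is smooth if and only if $Y\setminus P$ is smooth and the quadratic term of $f$ has rank at least $3$ at every geometric point of $Z$.
\end{prop}
\begin{proof}
Work over $\bar k$. Locally over $\bP^1$, the curve $C$ is $w^2=\delta$ and $\tY$ is given by \eqref{eq:normal}. Each is smooth exactly when the zeros of $\delta$ are simple. The map $\tY\to Y$ is an isomorphism over $Y\setminus Z$, so it remains to examine $\tY$ over a point $z\in Z$.

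At $((1:0),z)$, the equations of $\tY$ have differentials $dx_1$ and $dq_0$. They are dependent exactly when $x_1$ divides the quadratic term $x_0\,dq_0+x_1\,dq_1$ of $f$ at $z$. Changing the coordinates $x$, we see that $\tY$ has a singular point over $z$ exactly when this term is divisible by a linear form in $x$. As the term lies in the prime ideal $(x_0,x_1)$, this happens exactly when it is a product of linear forms, that is, when it has rank at most $2$.
\end{proof}

This completes the proof of Theorem~\ref{theo:main}. When $C$ is smooth, the variety $T$ is isomorphic to the one constructed in \cite{brooke}, since birational torsors under abelian varieties are isomorphic as varieties.

We finish by showing that the rank condition cannot be omitted.

\begin{exam}\label{exam:counter}
Over $\bC$, let
\[
f=x_0(y_2^2-y_1^2)+x_1y_0y_1+x_0^3+x_1^3.
\]
The partial derivatives with respect to $y_0,y_1,y_2,x_0,x_1$ are
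\[
x_1y_1,\quad x_1y_0-2x_0y_1,\quad 2x_0y_2,\quad y_2^2-y_1^2+3x_0^2,\quad y_0y_1+3x_1^2.
\]
If $x_1\neq0$, the first and last have no common zero. If $x_1=0$ and $x_0\ne0$, the middle three have none. So $Y\setminus P$ is smooth, and the singular points of $Y$ are the three points $y=(1:0:0)$ and $y=(0:1:\pm1)$ of $P$.

The residual quadrics are
\[
x_0(y_2^2-y_1^2)+x_1y_0y_1+\lambda^2(x_0^3+x_1^3)=0.
\]
They all have rank at least $3$, so no other plane of $Y$ meets $P$ in a line. A plane of $Y$ meeting $P$ in a point would give a line on the generic quadric over $\bC(\bP^1)$, forcing the discriminant to be a square. But up to a constant the discriminant is $x_0x_1^2(x_0^3+x_1^3)$. Hence $P$ is the only plane in $Y$.

Thus $Y$ satisfies the hypotheses of Theorem~\ref{theo:main} and is smooth away from $P$. However, the quadratic term of $f$ at $y=(1:0:0)$ is $x_1y_1$, so $C$ is singular. The singularities of $Y$ are of type $D_4+2A_1$, a configuration that also appears in \cite{marquand}.
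\end{exam}

\begin{thebibliography}{10}

\bibitem{benoistwitt}
Olivier Benoist and Olivier Wittenberg.
\newblock Intermediate Jacobians and rationality over arbitrary fields.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 56(4), 2023.

\bibitem{blr}
Siegfried Bosch, Werner L\"utkebohmert, and Michel Raynaud.
\newblock {\em N\'eron models}.
\newblock Springer-Verlag, Berlin, 1990.

\bibitem{brooke}
Corey Brooke.
\newblock Lines on cubic threefolds and fourfolds containing a plane.
\newblock arXiv:2211.13444.

\bibitem{clemens}
C.~Herbert Clemens and Phillip~A. Griffiths.
\newblock The intermediate Jacobian of the cubic threefold.
\newblock {\em Ann. of Math. (2)}, 95:281--356, 1972.

\bibitem{eisenbud}
David Eisenbud.
\newblock {\em Commutative algebra with a view toward algebraic geometry}, volume 150 of {\em Graduate Texts in Mathematics}.
\newblock Springer-Verlag, New York, 1995.

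\bibitem{hadan}
Ingo Hadan.
\newblock Tangent conics at quartic surfaces and conics in quartic double solids.
\newblock {\em Math. Nachr.}, 210:127--162, 2000.

\bibitem{hassetttschinkel}
Brendan Hassett and Yuri Tschinkel.
\newblock Spaces of sections of quadric surface fibrations over curves.
\newblock In {\em Compact moduli spaces and vector bundles}, volume 564 of {\em Contemp. Math.}, pages 227--249, 2012.

\bibitem{huybrechtsmattei}
Daniel Huybrechts and Dominique Mattei.
\newblock The special Brauer group and twisted Picard varieties.
\newblock arXiv:2310.04032.

\bibitem{macri}
Emanuele Macr\`i and Paolo Stellari.
\newblock Fano varieties of cubic fourfolds containing a plane.
\newblock {\em Math. Ann.}, 354(3):1147--1176, 2012.

\bibitem{marquand}
Lisa Marquand and Sasha Viktorova.
\newblock Cubic fourfolds containing highly singular hyperplane sections.
\newblock arXiv:2601.20778.

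\bibitem{wang}
Xiaoheng Wang.
\newblock Maximal linear spaces contained in the base loci of pencils of quadrics.
\newblock {\em Algebr. Geom.}, 5(3):359--397, 2018.

\end{thebibliography}

\end{document}
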